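\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Schur}{{\mathbb S}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\SheafHom}{{\mathcal H}om}
\newcommand{\SheafEnd}{{\mathcal E}nd}
\newcommand{\SheafExt}{{\mathcal E}xt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

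\begin{document}
\title[Schur powers of the hyperholomorphic sheaf]
{Stability of all Schur powers of the hyperholomorphic sheaf over the cartesian square of a holomorphic symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective moduli space of stable sheaves on a $K3$ surface, or the Albanese fiber of such a moduli space on an abelian surface, with $\dim X\geq 4$. Let $E$ be the relative extension sheaf over $X\times X$. In the $K3$ case Markman proved that $E$ is slope-stable for K\"ahler classes of the form $\omega\boxplus\omega$. We prove, in both cases, that every Schur power of $E$ is slope-stable for every K\"ahler class on $X\times X$, and that it remains so on every fiber $\{x\}\times X$. Markman's theorem applies more generally to any sheaf with the same singularity along the diagonal, over the square of any irreducible holomorphic symplectic manifold. We show that this local hypothesis alone forces the sheaf to be projectively hyperholomorphic, all its fibers to be stable, and all its Schur powers to be stable for every K\"ahler class on the square.
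\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Schur powers of modular sheaves}
A compact K\"ahler manifold is {\em irreducible holomorphic symplectic} if it is simply connected and its holomorphic $2$-forms are the multiples of a single symplectic form. Moduli of sheaves provide two series of examples. Let $S$ be a projective $K3$ or abelian surface, $v$ a primitive and positive Mukai vector, $H$ a $v$-generic polarization, and $\M$ the moduli space of $H$-stable sheaves with Mukai vector $v$. Put $r:=(v,v)$. In the $K3$ case we assume $r\geq 2$ and set $X:=\M$. In the abelian case we assume $r\geq 6$ and let $X$ be a fiber of the Albanese map of $\M$. Then $X$ is irreducible holomorphic symplectic, of dimension $2n\geq 4$ \cite{yoshioka}. It is of $K3^{[n]}$-type with $r=2n-2$ in the first case, and of generalized Kummer type with $r=2n+2$ in the second.

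Choose a possibly twisted universal sheaf $\U$, and write $\pi_{ij}$ for the projections from $\M\times S\times\M$. The {\em modular sheaf} is the twisted reflexive sheaf
\begin{equation}\label{eq-E}
E:=\left(\SheafExt^1_{\pi_{13}}(\pi_{12}^*\U,\pi_{23}^*\U)|_{X\times X}\right)^{**}.
\end{equation}
It has rank $r$ and is locally free off the diagonal. For any sheaf $E$ over $X\times X$ we write $E_x$ for the reflexive hull of its restriction to $\{x\}\times X$. The projections from $X\times X$ are denoted by $f_1$ and $f_2$, and $\tom:=f_1^*\omega+f_2^*\omega$.

\begin{defi}
Let $E$ be a twisted reflexive sheaf of rank $r$ over a compact K\"ahler manifold, with K\"ahler class $\omega$. It is {\em $\omega$-slope-stable} if $\deg_\omega\SheafHom(E,F)<0$ for all subsheaves $F$ with $0<\rank(F)<r$. Given a partition $\lambda$ with at most $r$ parts, let $\Schur^\lambda E$ be the reflexive hull of the corresponding Schur power. We call $E$ {\em totally $\omega$-stable} if $\Schur^\lambda E$ is $\omega$-slope-stable for every such $\lambda$.
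\end{defi}

\begin{thm}\label{thm-modular}
Let $E$ be the modular sheaf (\ref{eq-E}) of a $K3$ or an abelian surface.
\begin{enumerate}
\item $E$ is totally stable with respect to every K\"ahler class on $X\times X$.
\item For every $x\in X$, the sheaf $E_x$ is totally stable with respect to every K\"ahler class on $X$.
\end{enumerate}
Both statements hold as well for the deformed modular sheaf of \cite{MMV} over the square of any manifold of $K3^{[n]}$-type.
\end{thm}

The proof is given in Section \ref{sec-proof-modular}. It shows that the holonomy of each $E_x$ is Zariski dense in $PGL_r(\CC)$, and so is as large as possible.

The closest earlier result is Markman's \cite[Theorem 1.2]{naturality}, which states that for a $K3$ surface the sheaf $E$ itself is stable with respect to the classes $\tom$. Special cases had appeared in \cite{markman-hodge,markman-stability}. That theorem is the input for the twistor deformations of $E$ studied in \cite{MMV}. The modular sheaf of an abelian surface is used in Markman's work on Weil classes \cite{markman-kummer}. We know of no earlier proof of its stability for arbitrary $(S,H,v)$, even for the classes $\tom$.

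\subsection{Consequences of the singularity along the diagonal}
Now let $X$ be any irreducible holomorphic symplectic manifold of dimension $2n\geq 4$, with symplectic form $\sigma$. Let $\delta:X\to X\times X$ be the diagonal embedding, $U$ the complement of its image, and $\beta:Y\to X\times X$ the blow-up of the diagonal. The exceptional divisor is the bundle $p:D\to X$ of lines in $TX$, and its normal bundle is the tautological subbundle $\ell\subset p^*TX$. The vector bundle
\[
N:=\ell^\perp/\ell
\]
is symplectic, with structure group $\Gamma:=Sp(2n-2,\CC)$. A representation $W$ of $\Gamma$ thus determines a vector bundle $N_W$ over $D$. The standard representation $W_0$ gives back $N$.

\begin{defi}
A twisted reflexive sheaf $E$ over $X\times X$ has {\em type $W$} if $E|_U$ extends to a twisted locally free sheaf $V$ over $Y$, such that the projective bundles $\PP(V|_D)$ and $\PP(N_W)$ are isomorphic.
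\end{defi}

Let $r$ be the rank of $E$. The obstruction to lifting the projective bundle $\PP(E_x)$ to $SL_r$ is a class $\bar c_1(E_x)$ in $H^2(X\setminus\{x\},\mu_r)=H^2(X,\mu_r)$. It does not depend on $x$.

\begin{thm}\label{thm-type}
Let $E$ be a sheaf of type $W$, with $W$ irreducible.
\begin{enumerate}
\item\label{item-stable} $E$ is slope-stable with respect to every K\"ahler class on $X\times X$. Every $E_x$ is slope-stable with respect to every K\"ahler class on $X$.
\item\label{item-hyper} For every K\"ahler class $\omega$ on $X$, the Hermite--Einstein connection of $\SheafEnd(E)$ has $SU(2)$-invariant curvature, for the product hyperk\"ahler structure determined by $\omega$.
\item\label{item-total} If $W=W_0$, then $E$ is totally stable with respect to every K\"ahler class on $X\times X$. Moreover, for $x$ outside a proper closed analytic subset $Z\subset X$, the sheaf $E_x$ is totally stable with respect to every K\"ahler class. The set $Z$ is empty if $n=2$, or if the order of $\bar c_1(E_x)$ exceeds $2$.
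\end{enumerate}
\end{thm}

We prove this in Section \ref{sec-proof-type}. A sheaf satisfying \cite[Assumption 1.3]{naturality} has type $W_0$, and its $\tom$-stability is \cite[Theorem 1.4]{naturality}. Theorem \ref{thm-type} strengthens that result without adding a hypothesis. It therefore applies wherever Markman's criterion does, for instance to the relative extension sheaves of Bridgeland moduli spaces in \cite[Section 3]{guo-zhang}.

\begin{rem}
We leave two questions open. We do not know whether $Z$ is empty for every sheaf of type $W_0$. And we do not prove that the modular sheaf of an abelian surface keeps its type under twistor deformations, so in the Kummer case Theorem \ref{thm-modular} concerns the Albanese fibers only.
\end{rem}

\subsection{Invariance of the second Chern class}
To deform a stable sheaf by Verbitsky's theorem one needs $c_2(\SheafEnd(E))$ to remain a Hodge class. For the modular sheaf this was deduced in \cite{markman-hodge} from the monodromy equivariance of $\U$, and in \cite[Condition 1.6]{torelli} the invariance of this class is a separate hypothesis. The Hodge property is in fact a consequence of the singularity.

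\begin{cor}\label{cor-hodge}
If $E$ has type $W$, with $W$ irreducible, then $c_2(\SheafEnd(E))$ remains of Hodge type $(2,2)$ on the square of every deformation of $X$. The sheaf $E$ extends over the fiber square of every twistor family of $X$.
\end{cor}

The Corollary is also proved in Section \ref{sec-proof-type}.

Let us describe the argument. Section \ref{sec-leading} is a variant of Markman's method of restricting subsheaves to $D$. That method cannot tell $f_1^*L\otimes f_2^*L^{-1}$ from the trivial line bundle, and so it reaches only the classes $\tom$. In Section \ref{sec-criterion} we modify Verbitsky's curvature computation \cite{verbitsky-bundles}, so that it uses only the restriction of $c_2$ to the diagonal. Section \ref{sec-holonomy} shows that the holonomy group of every fiber contains the image of $\Gamma$. For the relation between holonomy and stability of tensor constructions see \cite{balaji-kollar}. For type $W_0$ this leaves two possible groups. Section \ref{sec-obstruction} excludes the smaller one for a general fiber, by an obstruction on the second infinitesimal neighborhood of $D$. That computation uses Kapranov's approach to the formal neighborhood of the diagonal and to Rozansky--Witten classes \cite{kapranov}.

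\section{Leading terms along the exceptional divisor}\label{sec-leading}

Let $E$ have type $W$, where $W$ is any representation of $\Gamma$, and set $r:=\dim W$ and $G:=PGL(W)$. A representation $R$ of $G$ associates to $\PP(V)$ an untwisted vector bundle $V_R$ over $Y$ with trivial determinant. Its restriction to $D$ is $N_R$, where $\Gamma$ acts through $\Gamma\to G$. Set $E_R:=(\beta_*V_R)^{**}$. For example, $E_{\End(W)}=\SheafEnd(E)$. A power of the ideal of the diagonal annihilates $E_R/\beta_*V_R$. Hence local sections of $E_R$ are sections of $V_R$ with poles of finite order along $D$.

Put $D_x:=p^{-1}(x)$. Suppose that $R$ is an irreducible $\Gamma$-module of highest weight $(\mu_1,\dots,\mu_{n-1})$. By the Borel--Weil Theorem, $H^0(D_x,N_R\otimes\ell^{-k})$ vanishes for $k<\mu_1$, and is otherwise the irreducible $Sp(T_xX)$-module of highest weight $(k,\mu_1,\dots,\mu_{n-1})$. For arbitrary $R$ it follows that
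\begin{equation}\label{eq-BW}
H^0(D_x,N_R\otimes\ell^{-k})\quad
\begin{cases}
\text{vanishes}, & k<0,\\
\text{consists of the constant sections } R^\Gamma, & k=0,\\
\text{has no non-zero $Sp(T_xX)$-invariant}, & k>0.
\end{cases}
\end{equation}

\begin{lem}\label{lem-leading}
Let $L$ be a line bundle over $X\times X$ and $s:L\to E_R$ a non-zero homomorphism. Let $C\subset R$ be a closed $G$-invariant cone containing the values of $s$ over $U$. Then $\deg_{\tom}L\leq 0$ for every K\"ahler class $\omega$. If equality holds for one $\omega$, then $\delta^*L$ is trivial and $C$ contains a non-zero vector of $R^\Gamma$.
\end{lem}

\begin{proof}
As $H^1(X,\QQ)=0$, we may write $c_1(L)=f_1^*a+f_2^*b$. For K\"ahler classes $\omega_1$, $\omega_2$ we have
\begin{equation}\label{eq-degree}
\deg_{f_1^*\omega_1+f_2^*\omega_2}L=\binom{4n-1}{2n}
\left(\int_X\omega_2^{2n}\int_X a\,\omega_1^{2n-1}+\int_X\omega_1^{2n}\int_X b\,\omega_2^{2n-1}\right).
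\end{equation}
So $\deg_{\tom}L$ is a positive multiple of $\deg_\omega\delta^*L$.

For a unique integer $k$, the map $s$ extends to a homomorphism $(\beta^*L)(kD)\to V_R$ which does not vanish identically on $D$. Its restriction to $D$ has values in $C$, and it corresponds to a non-zero homomorphism
\[
\delta^*L\longrightarrow p_*(N_R\otimes\ell^{-k}).
\]
The target is associated to $TX$ through the representation (\ref{eq-BW}). The Ricci-flat metric in the class $\omega$ has holonomy the compact symplectic group \cite{beauville}. Hence the irreducible summands of this representation give $\omega$-slope-stable bundles of degree $0$, and $\deg_\omega\delta^*L\leq 0$. In case of equality, $\delta^*L$ maps into the sum of the trivial summands and is itself trivial. Then $k=0$ by (\ref{eq-BW}), and the restriction of $s$ to $D$ is a non-zero vector of $R^\Gamma$.
\end{proof}

\begin{cor}\label{cor-semistable}
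$\SheafEnd(E)$ is $\tom$-slope-semistable for every $\omega$. Let $F\subset E$ be saturated, with $0<\rank(F)<r$. If $\deg_{\tom}\SheafHom(E,F)$ vanishes for one $\omega$, then it vanishes for all $\omega$, and $W$ is reducible.
\end{cor}

\begin{proof}
Given a subsheaf $\F\subset\SheafEnd(E)$ of rank $d$, apply the Lemma to $L=\det\F$ and $R=\wedge^d\End(W)$. If $\F=\SheafHom(E,F)$, take for $C$ the cone of Pl\"ucker vectors of $d$-dimensional right ideals. A $\Gamma$-invariant vector of $C$ yields an invariant right ideal, and hence an invariant subspace of $W$ of dimension $\rank(F)$.
\end{proof}

\section{Invariance of the curvature}\label{sec-criterion}

\subsection{Admissible metrics}
Let $\F$ be a reflexive sheaf of degree $0$ over a compact K\"ahler manifold $M$. Consider a Hermitian metric on $\F$, defined off an analytic subset $A$ of codimension $\geq 3$ containing the singularities of $\F$. We call it an {\em admissible Hermite--Einstein metric} if its curvature $\Theta$ is square integrable and primitive. We use the following results of Bando and Siu \cite[Theorems 2, 3 and Proposition 3]{bando-siu}: such a metric exists if and only if $\F$ is slope-polystable, and every global holomorphic section of $\F$ is then parallel.

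The forms $ch_k(\Theta)$, $k=1,2$, are integrable, and they represent $ch_k(\F)$ as currents. Indeed, the current $d\,ch_k(\Theta)$ is flat, has degree at most $5$, and is supported in real codimension at least $6$. So it vanishes \cite[4.1.20]{federer}. The class of $ch_k(\Theta)$ is the correct one on $M\setminus A$, and $H^{2k}(M,\RR)$ injects into $H^{2k}(M\setminus A,\RR)$.

Expanding $\frac{i}{2\pi}\Theta$ in an orthonormal basis of Hermitian endomorphisms, we obtain at each point real primitive $(1,1)$-forms $a_k$, which we call the {\em components} of $\Theta$. They satisfy
\begin{equation}\label{eq-ch2}
ch_2(\Theta)=\tfrac12\textstyle\sum_k a_k\wedge a_k.
\end{equation}

\subsection{Two parallel four-forms}
Fix a K\"ahler class $\omega$ on $X$. Let $I,J,K$ be the corresponding hyperk\"ahler structure, where $I$ is the given complex structure, and let $\omega_I,\omega_J,\omega_K$ be the K\"ahler forms. Thus $|\omega_I|^2=2n$. Give $X\times X$ the product structure. A $2$-form is $SU(2)$-invariant if and only if it is fixed by $I^*$ and $J^*$. Set
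\begin{align*}
\Phi&:=\omega_J^2-\omega_I^2, &
\Psi'&:=2(f_1^*\omega_J\wedge f_2^*\omega_J-f_1^*\omega_I\wedge f_2^*\omega_I),\\
\eta&:=f_1^*\omega_I-f_2^*\omega_I, &
\Psi&:=f_1^*\Phi+f_2^*\Phi+\tfrac{n-1}{n}\Psi'.
\end{align*}
As $\Psi$ is parallel, the mean value of $\langle\gamma,\Psi\rangle$ depends only on the class of the closed form or current $\gamma$. We denote it by $\Psi(\gamma)$, and define $\Psi'(\gamma)$ and $\Phi(\gamma)$ in the same way.

A real primitive $(1,1)$-form $a$ at a point of $X\times X$ has an orthogonal decomposition
\[
a=a^++s\eta+a^-_1+a^-_2+a^-_{12},\qquad s\in\RR.
\]
Here $a^+$ is $SU(2)$-invariant, and $J^*$ acts by $-1$ on the other terms. The form $a_i^-$ comes from the $i$-th factor and is orthogonal to $f_i^*\omega_I$, while $a^-_{12}$ has degree one on each factor.

\begin{lem}\label{lem-pointwise}
In this notation,
\begin{align}
\langle a\wedge a,\Psi'\rangle&=16n^2s^2+4|a^-_{12}|^2,\label{eq-psi-prime}\\
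\langle a\wedge a,\Psi\rangle&=4|a^-_1|^2+4|a^-_2|^2+4\tfrac{n-1}{n}|a^-_{12}|^2.\label{eq-psi}
\end{align}
Furthermore, $\Psi(\gamma)=\Phi(\delta^*\gamma)$ for every $\gamma\in H^4(X\times X,\RR)$.
\end{lem}

\begin{proof}
Identify $2$-forms with skew matrices, so that $\langle a,b\rangle=-\frac12\tr(ab)$. Expansion in an orthonormal basis gives
$\langle a\wedge a,b\wedge c\rangle=2\langle a,b\rangle\langle a,c\rangle-\tr(abac)$.
Write $a=a_1+a_2+a_{12}$ according to the two factors. For $Q\in\{I,J,K\}$ we get
\begin{align}
\langle a\wedge a,f_i^*\omega_Q^2\rangle&=2\langle a_i,\omega_Q\rangle^2-2\langle a_i,Q^*a_i\rangle,\label{eq-pure}\\
\langle a\wedge a,f_1^*\omega_Q\wedge f_2^*\omega_Q\rangle&=2\langle a_1,\omega_Q\rangle\langle a_2,\omega_Q\rangle-\langle a_{12},Q^*a_{12}\rangle.\notag
\end{align}
Now $\langle a_1,\omega_I\rangle=2ns=-\langle a_2,\omega_I\rangle$ and $\langle a_i,\omega_J\rangle=0$. This yields (\ref{eq-psi-prime}), as well as
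$\langle a\wedge a,f_i^*\Phi\rangle=4|a_i^-|^2-8n(n-1)s^2$. In the combination $\Psi$ the terms in $s^2$ cancel, which gives (\ref{eq-psi}).

The last assertion is clear for $\gamma\in f_i^*H^4(X,\RR)$. Since $H^1(X,\RR)=0$, it remains to treat $\gamma=f_1^*b\wedge f_2^*c$, where $b$ and $c$ are harmonic $2$-forms on $X$. The functions $b_Q:=\langle b,\omega_Q\rangle$ and $c_Q:=\langle c,\omega_Q\rangle$ are constant. The harmonic form $c-\frac1{2n}\sum_Qc_Q\omega_Q$ has type $(1,1)$ for each $Q$, because $h^{2,0}=1$. Hence $J^*c-I^*c=\frac1n(c_J\omega_J-c_I\omega_I)$. Formula (\ref{eq-pure}) holds for all $2$-forms, and polarizing it gives
\begin{equation}\label{eq-phi}
\langle b\wedge c,\Phi\rangle=2(b_Jc_J-b_Ic_I)-2\langle b,J^*c-I^*c\rangle=2\tfrac{n-1}{n}(b_Jc_J-b_Ic_I).
\end{equation}
The right hand side is $\langle f_1^*b\wedge f_2^*c,\Psi\rangle$.
\end{proof}

\subsection{The connection on a stable sheaf of type $W$}

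\begin{lem}\label{lem-c2}
If $E$ has type $W$, then $\Psi(ch_2(\SheafEnd(E)))=0$.
\end{lem}

\begin{proof}
Set $\gamma:=ch_2(\SheafEnd(E))$ and $h:=c_1(\ell^{-1})$. The classes $\beta^*\gamma$ and $ch_2(\SheafEnd(V))$ agree on $U$. So their difference is the Gysin image of some $\zeta\in H^2(D,\QQ)$, which restricts to $D$ as $-h\zeta$. Since $\Gamma$ is simple, $ch_2(\SheafEnd(N_W))=k\,ch_2(N)$ for some $k\in\QQ$. Thus
\[
p^*\delta^*\gamma=k\left(p^*ch_2(TX)-h^2\right)-h\zeta.
\]
The projective bundle formula gives $\delta^*\gamma=k\,ch_2(TX)$. The curvature of $TX$ is $SU(2)$-invariant, and an element of $SU(2)$ takes $\omega_I$ to $\omega_J$. Therefore $\Phi(ch_2(TX))=0$. Now apply Lemma \ref{lem-pointwise}.
\end{proof}

Assume that $E$ has type $W$ and is $\tom$-slope-stable. The endomorphism sheaf of a slope-stable twisted reflexive sheaf is slope-polystable \cite[Proposition 6.6]{markman-hodge}. So $\SheafEnd(E)$ has an admissible Hermite--Einstein metric over $U$. The multiplication of $\SheafEnd(E)$ is a holomorphic tensor, and hence is parallel. The Chern connection is thus induced by a connection $\nabla$ on the principal $G$-bundle of $\PP(E|_U)$. Every representation $R$ of $G$ is a summand of a direct sum of tensor powers of $\End(W)$. Hence $\nabla$ induces on each $E_R$ the Chern connection of an admissible Hermite--Einstein metric.

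\begin{prop}\label{prop-hyper}
The curvature $\Theta$ of $\nabla$ is $SU(2)$-invariant.
\end{prop}

\begin{proof}
By (\ref{eq-ch2}), (\ref{eq-psi}), and Lemma \ref{lem-c2}, the terms $a_1^-$, $a_2^-$, $a_{12}^-$ of all components of $\Theta$ vanish. So $\Theta=\Theta^++\psi\,\eta$, where $\Theta^+$ is invariant and $\psi$ is a smooth traceless endomorphism of $E|_U$. The Bianchi identity reads
\[
d_\nabla\Theta^++\nabla\psi\wedge\eta=0.
\]
Decompose it into types with respect to $J$. The first term has only parts of type $(2,1)$ and $(1,2)$. The form $\eta$ is the sum of a non-degenerate $(2,0)$-form and its conjugate. The parts of type $(3,0)$ and $(0,3)$ are therefore $\nabla^{1,0}\psi\wedge\eta^{2,0}=0$ and $\nabla^{0,1}\psi\wedge\eta^{0,2}=0$. As $\eta^{2,0}$ has rank $4n>2$, we get $\nabla\psi=0$. In particular $\psi$ is holomorphic for $I$, and it extends to a traceless endomorphism of $E$. A stable sheaf is simple, so $\psi=0$.
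\end{proof}

\section{The holonomy of the fibers}\label{sec-holonomy}

In this section $E$ has type $W$ and is $\tom$-slope-stable for every K\"ahler class $\omega$. We identify $U_x:=X\setminus\{x\}$ with $U\cap(\{x\}\times X)$. The morphism $f_1\circ\beta:Y\to X$ is smooth, and its fiber $Y_x=U_x\cup D_x$ is the blow-up of $X$ at $x$. Let $E_{R,x}$ be the reflexive extension to $X$ of $V_R|_{U_x}$.

Fix $\omega$, and with it $\nabla$. The fibers of a hyperholomorphic vector bundle over a product are known to be polystable; see for instance \cite[Appendix A]{BBMVZ}. In our case every fiber meets the singular locus, so its energy has to be bounded.

\begin{lem}\label{lem-fiber}
For every $x$ and $R$, the metric of $E_R$ restricts to an admissible Hermite--Einstein metric on $E_{R,x}$. In particular, $E_{R,x}$ is $\omega$-slope-polystable.
\end{lem}

\begin{proof}
It suffices to treat $R=\End(W)$. The restriction $\Theta_x$ of $\Theta$ to $U_x$ is $SU(2)$-invariant by Proposition \ref{prop-hyper}, and so it is primitive. For almost every $x$ it is square integrable, by Fubini's Theorem. For these $x$, formulas (\ref{eq-ch2}) and (\ref{eq-pure}) show that $\int|\Theta_x|^2$ is a fixed multiple of $\int_{\{x\}\times X}ch_2(\SheafEnd(E))\,\omega^{2n-2}$. This number does not depend on $x$. An arbitrary $x$ is a limit of such points $x_j$, and $|\Theta_{x_j}|\to|\Theta_x|$ pointwise on $U_x$. We conclude by Fatou's Lemma.
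\end{proof}

Choose a frame at a point of $U_x$, and let $G_x\subset G$ be the Zariski closure of the holonomy group of $\nabla|_{U_x}$. The group $G_x$ is connected, because $U_x$ is simply connected. It is reductive, because the holonomy preserves a Hermitian metric on $\End(W)$.

\begin{lem}\label{lem-contains}
Evaluation at the base point identifies $H^0(Y_x,V_R)$ with $R^{G_x}$. The group $G_x$ contains a conjugate of the image of $\Gamma$ in $G$.
\end{lem}

\begin{proof}
A holomorphic section of $V_R$ over $U_x$ is a global section of $E_{R,x}$. It is thus parallel, by Lemma \ref{lem-fiber}, and meromorphic along $D_x$. A pole of order $k>0$ would give a non-zero section of $N_R\otimes\ell^{k}$ over $D_x$, contrary to (\ref{eq-BW}). Conversely, parallel sections are holomorphic. This proves the first statement.

The variety $G/G_x$ is affine, since $G_x$ is reductive. So there are a representation $R$ and a vector $s\in R$ with stabilizer $G_x$ and closed orbit. The corresponding section of $V_R$ over $Y_x$ has values in this orbit over $U_x$, and hence also over $D_x$. By (\ref{eq-BW}) its value along $D_x$ lies in $R^\Gamma$. Thus $\Gamma$ fixes a point of $G/G_x$.
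\end{proof}

Lift the transition functions of $\PP(E|_U)$ to $SL(W)$. Their coboundary $\vartheta$ has values in $\mu_r$, and it represents $\bar c_1(E_x)$ on $U_x$. We may regard $E|_U$ as a $\vartheta$-twisted bundle with trivial determinant. The $r$-th power of a $\vartheta^k$-twisted line bundle $L$ is untwisted, and the Kummer sequence gives
\begin{equation}\label{eq-kummer}
c_1(L^r)=0\quad\Longrightarrow\quad[\vartheta]^k=1.
\end{equation}
We shall also use that an integral $(1,1)$-class on $X$ vanishes if its degree is zero for all K\"ahler classes. To see this, differentiate the degree with respect to the K\"ahler class, apply the Hard Lefschetz Theorem, and note that $H^2(X,\ZZ)$ is torsion free.

\begin{lem}\label{lem-dictionary}
\begin{enumerate}
\item\label{item-irr} If $G_x$ preserves no non-zero proper subspace of $\Schur^\lambda W$, then $\Schur^\lambda E_x$ is $\omega$-slope-stable.
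\item\label{item-order} If $G_x$ preserves a $d$-dimensional subspace of $\wedge^kW$, then the order of $\bar c_1(E_x)$ divides $kd$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-irr}) Let $F$ be a saturated subsheaf of $E':=\Schur^\lambda E_x$. Then $\SheafHom(E',F)$ is a saturated subsheaf of $\SheafEnd(E')$, which is polystable of degree $0$ by Lemma \ref{lem-fiber}. If its degree is non-negative, it is a direct summand. The projection onto it is holomorphic, and so parallel. Its fiber is then a $G_x$-invariant right ideal of $\End(\Schur^\lambda W)$. Hence $F=0$ or $F=E'$.

(\ref{item-order}) The subspace has an invariant complement. It therefore defines a $\vartheta^k$-twisted holomorphic direct summand $F$ of $\wedge^kE_x$ over $U_x$. The line bundle $(\det F)^r$ extends to a direct summand of $E_{R,x}$, where $R=(\wedge^d(\wedge^kW))^{\otimes r}$ and $G$ acts as $SL(W)/\mu_r$. By Lemma \ref{lem-fiber} this summand has degree $0$ for every K\"ahler class. So its first Chern class vanishes, and (\ref{eq-kummer}) applies to $\det F$.
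\end{proof}

\begin{lem}\label{lem-two-groups}
Suppose that $W$ is the direct sum of $W_0$ and a trivial representation, and that $G_x$ preserves no non-zero proper subspace of $W$. Then either $G_x=G$, or $G_x$ is the projective symplectic group of a symplectic form on $W$. If the order of $\bar c_1(E_x)$ exceeds $2$, then $G_x=G$.
\end{lem}

\begin{proof}
The Lie algebra $\mathfrak g\subset\mathfrak{sl}(W)$ of $G_x$ is irreducible, and so semisimple. By Lemma \ref{lem-contains} it contains an endomorphism of rank one. The classification of such algebras is classical \cite{GQS}; here is a short argument. The rank one elements form a closed invariant subset of $\PP(\mathfrak g)$, on which a Borel subgroup has a fixed point. This point is the tensor product of highest weight vectors of $W$ and $W^*$, say of weights $\mu$ and $\mu^*$. So $\mu+\mu^*$ is the highest root of a simple factor of $\mathfrak g$. The other factors then act trivially, and $\mathfrak g$ is simple. The highest root is $\varpi_1+\varpi_k$ in type $A_k$, it is $2\varpi_1$ in type $C_k$, and it is a fundamental weight otherwise. Hence $\mathfrak g$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. In the second case $G_x$ preserves a line in $\wedge^2W$, and Lemma \ref{lem-dictionary}(\ref{item-order}) applies.
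\end{proof}

\section{The second infinitesimal neighborhood of the exceptional divisor}\label{sec-obstruction}

This section concerns the manifold $X$ alone. Let $D_k\subset Y$ be defined by the $(k+1)$-st power of the ideal of $D$.

\begin{prop}\label{prop-obstruction}
If $n\geq 3$, then $N$ does not extend to $D_2$ as a symplectic vector bundle.
\end{prop}

Cover $X$ by Darboux charts $z_i$. For $x$ in the $i$-th chart and small $u\in T_xX$, set
\[
\varphi_i(u):=\left(x,\ z_i^{-1}(z_i(x)+dz_i(u))\right).
\]
This identifies a neighborhood of the zero section of $TX$ with a neighborhood of the diagonal, over the chart. The transition maps $g_{ij}:=\varphi_i^{-1}\circ\varphi_j$ are symplectic on each $T_xX$, and
\[
g_{ij}(u)=u+\alpha_{ij}(u,u)+O(|u|^3),
\]
with $\alpha_{ij}$ symmetric and bilinear. It follows that $\alpha_{ij}(u):=\alpha_{ij}(u,\cdot)$ lies in $\mathfrak{sp}(T_xX)$. Equivalently, $\sigma(\alpha_{ij}(a,b),c)$ is symmetric in $a,b,c$. Up to sign, $2\alpha_{ij}$ is the difference of the flat connections of the two charts. So the class $\alpha\in H^1(X,\Sym^2T^*X\otimes TX)$ of this cocycle is a non-zero multiple of the Atiyah class of $TX$.

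We write identities between cohomology classes of tensor bundles by inserting dummy tangent vectors. Cup products are taken in the order in which the classes are written.

\begin{lem}\label{lem-P}
If $N$ extends to $D_2$ as a symplectic vector bundle, then there is a class $P\in H^2(X,\SheafEnd(TX))$ with $\sigma(Pa,b)=\sigma(a,Pb)$ and
\begin{equation}\label{eq-P}
\alpha(a,\alpha(c,d))=\sigma(a,c)Pd+\sigma(a,d)Pc+\sigma(Pa,d)c+\sigma(Pa,c)d.
\end{equation}
\end{lem}

\begin{proof}
By Bott's Theorem \cite{bott}, all direct images of $\mathfrak{sp}(N)\otimes\ell^{-1}$ under $p$ vanish, since the weight $(1,2,0,\dots)+(n,n-1,\dots,1)$ is singular. The higher direct images of $\mathfrak{sp}(N)\otimes\ell^{-2}$ vanish, since $(2,2,0,\dots)$ is dominant. So $N$ has at most one symplectic extension to $D_1$, and the obstruction to extending it further to $D_2$ lies in
\[
H^2(D,\mathfrak{sp}(N)\otimes\ell^{-2})=H^2\left(X,p_*(\mathfrak{sp}(N)\otimes\ell^{-2})\right).
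\]
We compute this obstruction.

{\em Step 1: Linear algebra.}
Identify a quadratic map $m:T_xX\to\mathfrak{sp}(T_xX)$ with the biquadratic form $\sigma(m(u)w,w)$. The group $SL_2$ acts on polynomials in the pair $(u,w)$, and biquadratic forms make up the weight $0$ part of the quartics. The raising operator $u\cdot\partial_w$ sends $m$ to $2\sigma(m(u)u,w)$, and it surjects onto the weight $2$ part. Hence every cubic map $T_xX\to T_xX$ has the form $m(u)u$. Moreover, $m(u)u=0$ if and only if the biquadratic form is $SL_2$-invariant.

Let $\mathcal B\subset\Sym^2T^*X\otimes\Sym^2T^*X$ be the direct summand of $SL_2$-invariant forms. A section $m$ of $\mathcal B$ acts on $u^\perp/\CC u$, and this defines
\[
ev:\mathcal B\longrightarrow p_*(\mathfrak{sp}(N)\otimes\ell^{-2}).
\]
The kernel of $ev$ consists of the invariant forms vanishing on the quadric $\sigma(u,w)=0$. These are the products of $\sigma(u,w)$ with a skew bilinear form. The kernel and the image of $ev$ are direct summands, because $ev$ comes from a map of $Sp(2n,\CC)$-modules.

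{\em Step 2: Gluing.}
The spaces $u^\perp/\CC u$ form a symplectic bundle on the blow-up of $TX$ along its zero section. Transporting it by $\varphi_i$ gives a local extension $N_i$ of $N$. By Step 1 we can choose holomorphic sections $m_{ij}$ of $\Sym^2T^*X\otimes\mathfrak{sp}(TX)$, such that
\[
M_{ij}(u):=\exp\left(\alpha_{ij}(u)+m_{ij}(u)\right)\quad\text{satisfies}\quad M_{ij}(u)u=g_{ij}(u)+O(|u|^4).
\]
The lines spanned by $M_{ij}(u)u$ and $g_{ij}(u)$ then agree over $D_2$. So $M_{ij}$ induces a symplectic isomorphism $N_j\to N_i$ over $D_2$, which is the identity over $D$. The Campbell--Hausdorff formula gives
\[
M_{ik}(u)^{-1}M_{ij}(g_{jk}(u))M_{jk}(u)=1+c_{ijk}(u)+O(|u|^3),
\]
where
\[
c_{ijk}(u)=(m_{ij}+m_{jk}-m_{ik})(u)+\alpha_{ij}(\alpha_{jk}(u,u))+\tfrac12[\alpha_{ij}(u),\alpha_{jk}(u)].
\]
The left hand side fixes $u$ modulo $O(|u|^4)$. Hence $c_{ijk}(u)u=0$, and we obtain a class $[c]\in H^2(X,\mathcal B)$. The $N_i$ glue over $D_1$, and the obstruction is $ev[c]$.

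{\em Step 3: The class $[c]$.}
Set $B(a,b;c,d):=\sigma(\alpha(a,b),\alpha(c,d))$. This class is symmetric under the exchange of the two pairs, since $\alpha$ has odd degree and $\sigma$ is skew. The symmetry of $\sigma(\alpha_{ij}(\cdot,\cdot),\cdot)$ turns the formula for $c_{ijk}$ into
\[
[c](u,w)=B(w,w;u,u)+B(u,w;u,w).
\]
As $c_{ijk}(u)u=0$, we have $B(u,u;u,u)=0$. Polarization gives $B(u,w;u,w)=-\frac12B(u,u;w,w)$. Thus $[c](u,w)=\frac12B(u,u;w,w)$.

If $ev[c]=0$, then Step 1 shows that $B(u,u;w,w)=-4\sigma(u,w)\sigma(Pu,w)$, for a class $P$ such that $\sigma(Pu,w)$ is skew. Polarize in $u$ and $w$, and use $B(a,b;c,d)=\sigma(\alpha(a,\alpha(c,d)),b)$. The result is (\ref{eq-P}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-obstruction}]
Suppose that a class $P$ as in Lemma \ref{lem-P} exists. The Atiyah class of a vector bundle annihilates its cohomology, since the jet sequence splits as a sequence of sheaves of $\CC$-vector spaces. Applied to the class $P$ of $\SheafEnd(TX)$, this gives
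\begin{equation}\label{eq-central}
\alpha(a,Pb)=P\alpha(a,b)=\alpha(Pa,b).
\end{equation}
We derive two quadratic relations for $P$.

By (\ref{eq-central}), replacing $c$ by $Pc$ in (\ref{eq-P}) has the same effect as replacing $d$ by $Pd$. After cancellation this reads
\[
\sigma(a,d)P^2c+\sigma(a,P^2c)d=\sigma(a,c)P^2d+\sigma(a,P^2d)c.
\]
Taking the trace in $d$ we get the first relation,
\begin{equation}\label{eq-first}
2nP^2=\tr(P^2)\cdot id.
\end{equation}

Set $t:=\tr(P)\in H^2(X,\OO_X)$ and $C:=(2n+2)P+t\cdot id$. The trace of (\ref{eq-P}) in $d$ is
\begin{equation}\label{eq-C}
\tr\left(\alpha(a)\alpha(c)\right)=\sigma(Ca,c).
\end{equation}
Substitute $\alpha(c,d)$ for $c$. The left hand side becomes the trace of $b\mapsto\alpha(a,\alpha(b,\alpha(c,d)))$. By (\ref{eq-P}) this map is
\[
b\mapsto\sigma(b,c)\alpha(a,Pd)+\sigma(b,d)\alpha(a,Pc)+\sigma(Pb,d)\alpha(a,c)+\sigma(Pb,c)\alpha(a,d).
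\]
By (\ref{eq-central}) each of the four terms has trace $-\sigma(Pa,\alpha(c,d))$. Hence $\sigma((C+4P)a,\alpha(c,d))=0$, which means that $\alpha((C+4P)a)=0$. Inserting this in (\ref{eq-C}) gives the second relation,
\[
0=C(C+4P)=(2n+2)(2n+6)P^2+(4n+8)\,tP+t^2\cdot id.
\]
Together with (\ref{eq-first}), it shows that $tP$, and hence $tC$, lies in $H^4(X,\OO_X)\cdot id$.

By (\ref{eq-C}), the class $\sigma(C\cdot,\cdot)\in H^2(X,\Omega^2_X)$ is a non-zero multiple of $c_2(TX)$. So $\tr(C)\sigma^n=(4n+2)\,t\sigma^n$ is a non-zero multiple of $c_2(TX)\sigma^{n-1}$. Normalize $\sigma=\omega_J+i\omega_K$. By (\ref{eq-ch2}) and (\ref{eq-pure}), the number $\int_Xc_2(TX)(\sigma\bar\sigma)^{n-1}$ is a non-zero multiple of the squared $L^2$-norm of the curvature of $X$. Thus $c_2(TX)\neq0$, and $t$ is a non-zero multiple of $\bar\sigma$. Since $H^4(X,\OO_X)=\CC\bar\sigma^2$, we conclude that
\[
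\bar\sigma\cup\left(c_2(TX)-\kappa\,\sigma\bar\sigma\right)=0
\]
for some $\kappa\in\CC$.

For $n\geq 3$, the map $\sigma\wedge:\Omega^2_X\to\Omega^4_X$ is a split injection. By conjugation, cup product with $\bar\sigma$ is injective on $H^{2,2}(X)$. So $c_2(TX)=\kappa(\omega_J^2+\omega_K^2)$, with $\kappa\neq0$. But $\Phi(c_2(TX))=0$, whereas $\Phi(\omega_J^2+\omega_K^2)=8n(n-1)$ by (\ref{eq-phi}). This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-type}}\label{sec-proof-type}

Let $\tau$ be the transposition of the factors of $X\times X$. It lifts to $Y$ and fixes $D$ pointwise. So $\tau^*E$ has the same type as $E$.

\begin{lem}\label{lem-product}
Let $E'$ be a twisted reflexive sheaf over $X\times X$. Suppose that, for $x$ outside a proper analytic subset, $E'_x$ and $(\tau^*E')_x$ are slope-stable with respect to every K\"ahler class on $X$. Then $E'$ is slope-stable with respect to every K\"ahler class on $X\times X$.
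\end{lem}

\begin{proof}
A K\"ahler class on $X\times X$ has the form $f_1^*\omega_1+f_2^*\omega_2$, with $\omega_1$ and $\omega_2$ K\"ahler. Let $F\subset E'$ be a saturated subsheaf of intermediate rank, and write $c_1(\SheafHom(E',F))=f_1^*a+f_2^*b$. The locus where $F$ fails to be a subbundle of a vector bundle has codimension at least $2$. So does its intersection with a general fiber of $f_1$ or $f_2$. Restriction to these fibers gives $\int_Xa\,\omega_1^{2n-1}<0$ and $\int_Xb\,\omega_2^{2n-1}<0$. Now use (\ref{eq-degree}).
\end{proof}

Let $W$ be irreducible. By Corollary \ref{cor-semistable}, $E$ is $\tom$-slope-stable for every $\omega$. Part (\ref{item-hyper}) is then Proposition \ref{prop-hyper}, and the results of Section \ref{sec-holonomy} apply. By Lemma \ref{lem-contains}, no non-zero proper subspace of $W$ is preserved by $G_x$. So every $E_x$ is slope-stable for every K\"ahler class, by Lemma \ref{lem-dictionary}(\ref{item-irr}). The same holds for $\tau^*E$, and Lemma \ref{lem-product} completes the proof of part (\ref{item-stable}).

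Now let $W=W_0$. Part (\ref{item-total}) follows in the same way from Lemmas \ref{lem-dictionary}(\ref{item-irr}) and \ref{lem-product}, once we show that
\[
Z:=\{x\in X\ :\ G_x\neq G\}
\]
is a proper closed analytic subset, independent of $\omega$. By Lemma \ref{lem-two-groups}, $Z$ is empty if the order of $\bar c_1(E_x)$ exceeds $2$. It is also empty if $n=2$, since $\Gamma$ then surjects onto $G$.

Assume $n\geq 3$, and take $R:=\End(\wedge^2W)$. As a module over the symplectic group, $\wedge^2W$ is the sum of a line and an irreducible module of larger dimension. By Lemmas \ref{lem-contains} and \ref{lem-two-groups}, the algebra $H^0(Y_x,V_R)$ is therefore $\CC$ for $x\notin Z$, and $\CC\times\CC$ for $x\in Z$. So $Z$ is independent of $\omega$, and it is closed and analytic by semicontinuity.

Suppose that $Z=X$. By Grauert's Theorem, these algebras are the fibers of the vector bundle $(f_1\circ\beta)_*V_R$. Each of them has a unique idempotent of rank one. These idempotents depend holomorphically on $x$, since the algebras are \'etale. Their images form a twisted line subbundle of $\wedge^2V$. Along $D$ the idempotent is $\Gamma$-invariant, by (\ref{eq-BW}), so there the line is that of the symplectic structure of $N$. In particular, the line is spanned by a non-degenerate bivector near $D$. It thus reduces the structure group of $\PP(V)$ to $\Gamma/\{\pm1\}$ near $D$. Over $D$ this reduction is doubly covered by the symplectic frame bundle of $N$, and the double cover extends over a tubular neighborhood. Hence $N$ extends to a neighborhood of $D$ as a symplectic vector bundle. This contradicts Proposition \ref{prop-obstruction}, and Theorem \ref{thm-type} is proved.
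\qed

\begin{proof}[Proof of Corollary \ref{cor-hodge}]
By part (\ref{item-hyper}) of the Theorem, $c_2(\SheafEnd(E))$ is represented by an $SU(2)$-invariant current. So it is annihilated by the diagonal action of the Lie algebra $\mathfrak{su}(2)$ of every K\"ahler class. The Lie algebra $\mathfrak{so}(H^2(X,\RR))\cong\wedge^2H^2(X,\RR)$ acts on $H^*(X,\RR)$. It contains the Hodge operator of every deformation of $X$, and it contains the above $\mathfrak{su}(2)$ as $\wedge^2\langle\omega_I,\omega_J,\omega_K\rangle$ \cite{looijenga-lunts,verbitsky-cohomology}. K\"ahler classes span $H^{1,1}(X,\RR)$, so these subalgebras generate $\mathfrak{so}(H^2(X,\RR))$. This proves the first statement.

A $\tom$-slope-stable twisted reflexive sheaf extends over the fiber square of the twistor family of $\omega$, provided $c_2(\SheafEnd(E))$ stays of Hodge type along it. This is Verbitsky's theorem \cite[Theorem 3.19]{verbitsky-sheaves}, in the twisted form stated in \cite[Theorem 1.3]{MMV}. The second statement follows.
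\end{proof}

\section{Proof of Theorem \ref{thm-modular}}\label{sec-proof-modular}

Let $q$ be the Beauville--Bogomolov--Fujiki form, and $q^{-1}\in H^2(X,\QQ)\otimes H^2(X,\QQ)$ its inverse. For $K3$ surfaces the next lemma is contained in \cite{markman-hodge}. We give the argument for both kinds of surfaces.

\begin{lem}\label{lem-modular}
Let $E$ be the modular sheaf (\ref{eq-E}).
\begin{enumerate}
\item\label{item-type} $E$ has type $W_0$ in the $K3$ case, and type $W_0\oplus\CC^4$ in the abelian case, where $\Gamma$ acts trivially on $\CC^4$.
\item\label{item-char} The class $\bar c_1(E_x)$ has order $r$.
\item\label{item-mixed} The K\"unneth component of $ch_2(\SheafEnd(E))$ in $H^2(X,\QQ)\otimes H^2(X,\QQ)$ is a multiple of $q^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-type}) Near a point of the diagonal of $\M\times\M$, the relative extension complex is represented by a minimal complex
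\[
\OO\stackrel{d_0}{\longrightarrow}\OO^{r+2}\stackrel{d_1}{\longrightarrow}\OO.
\]
Off the diagonal, $d_0$ is fiberwise injective and $d_1$ is surjective, by stability and Serre duality. Along the diagonal both vanish, and the middle term is identified with $T\M$. Up to sign, their derivatives in a normal direction $u\in T\M$ are the Yoneda products with $u$. These are $1\mapsto u$ and $w\mapsto\sigma_\M(u,w)$, where $\sigma_\M$ is Mukai's symplectic form.

Pull the complex back to the blow-up of the diagonal, and divide $d_0$ and $d_1$ by a local equation of the exceptional divisor. The middle cohomology of the resulting complex is locally free, and it restricts to $\PP(T\M)$ as $\ell^\perp/\ell$. Homotopic maps of the original complexes induce the same map on it, so these local sheaves glue. This settles the $K3$ case. In the abelian case $X$ is a symplectic submanifold of $\M$ with trivial normal bundle \cite{yoshioka}. So $T\M|_X$ is an orthogonal sum $TX\oplus\OO_X^4$, and the bundle $\ell^\perp/\ell$ of $\PP(T\M)$ restricts to $D$ as $N\oplus\OO_D^4$.

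(\ref{item-char}) Identify the Mukai lattice with $K^0_{top}(S)$. For a class $y$ in it, let $e_y$ be the direct image on $X$ of $-y^\vee\otimes\U$. It has rank $(y,v)$. The lattice is unimodular and $v$ is primitive, so $(w,v)=1$ for some $w$. The twisted topological line bundle $\det(e_w)$ trivializes the twist topologically. We may thus treat $\U$ as an untwisted class in topological $K$-theory, as in \cite[Section 3]{markman-generators}.

Set $m(y):=c_1(e_y)$. The restriction of $m$ to $v^\perp$ is an isometry onto $H^2(X,\ZZ)$ \cite[Theorems 0.2 and 8.1]{yoshioka}. Over $U_x$ the class of $E_x$ is $e_v$. So, up to sign, $\bar c_1(E_x)$ is the reduction modulo $r$ of $m(v)$, and hence also of $m(v-rw)$. The vector $v-rw$ lies in $v^\perp$. Its order in $v^\perp/rv^\perp$ is $r$, because $v$ is primitive.

(\ref{item-mixed}) Expand according to the degree on $X$:
\[
ch(\U)\sqrt{td_S}\,\exp(-m(v)/r)=v\otimes1+u+(\text{terms of degree}\geq3\text{ on }X),
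\]
where $u\in H^{even}(S,\QQ)\otimes H^2(X,\QQ)$. We have $(y,u)=m(y)-(y,v)m(v)/r$. Hence $u=\sum_i y_i^*\otimes m(y_i)$, for dual bases $y_i$ and $y_i^*$ of $v^\perp\otimes\QQ$. By the Grothendieck--Riemann--Roch Theorem, the component of $ch(E)\exp(-c_1(E)/r)$ in $H^2\otimes H^2$ is $-(f_1^*u,f_2^*u)=-q^{-1}$. The component of $ch_2(\SheafEnd(E))$ is $2r$ times this class.
\end{proof}

In the abelian case $W$ is reducible, and Corollary \ref{cor-semistable} yields only semistability. We obtain stability from the form $\Psi'$, adapting Verbitsky's treatment of semistable sheaves with invariant Chern classes \cite{verbitsky-sheaves}.

\begin{lem}\label{lem-modular-stable}
The modular sheaf is $\tom$-slope-stable for every K\"ahler class $\omega$ on $X$.
\end{lem}

\begin{proof}
Suppose not. By Corollary \ref{cor-semistable}, there is a saturated subsheaf $F$ of rank $d$, with $0<d<r$, such that $\deg_{\tom}\SheafHom(E,F)=0$ for every $\omega$.

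Fix $\omega$. For a harmonic $2$-form $b$ we have $b_Q=2n\,q(b,\omega_Q)/q(\omega_Q,\omega_Q)$, and $q(\omega_Q,\omega_Q)$ is the same for $Q=I,J,K$. It follows that $\Psi'(q^{-1})=0$. By Lemma \ref{lem-modular}(\ref{item-mixed}), we get $\Psi'(ch_2(\SheafEnd(E)))=0$.

Refine the inclusion $\SheafHom(E,F)\subset\SheafEnd(E)$ to a Jordan--H\"older filtration. Its factors $\F_j$ are torsion free and $\tom$-slope-stable of degree $0$. Let $\Sigma$ be the effective cycle of codimension $2$ defined by the sheaves $\F_j^{**}/\F_j$. Then
\begin{equation}\label{eq-JH}
0=\sum_j\Psi'(ch_2(\F_j^{**}))-\Psi'([\Sigma]).
\end{equation}
Give each $\F_j^{**}$ an admissible Hermite--Einstein metric. By (\ref{eq-ch2}) and (\ref{eq-psi-prime}), each term of the sum is non-negative. Up to a positive factor, $\Psi'([\Sigma])$ is the integral over $\Sigma$ of $\langle\nu_1\wedge\nu_2,\Psi'\rangle$, where $\nu_1$ and $\nu_2$ are the area forms of two orthogonal complex normal lines. Now $\nu_1\wedge\nu_2=-\frac12(\nu_1-\nu_2)^2$, and $\nu_1-\nu_2$ is a primitive $(1,1)$-form. So $\Psi'([\Sigma])\leq0$, again by (\ref{eq-psi-prime}).

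All terms of (\ref{eq-JH}) therefore vanish. By (\ref{eq-psi-prime}), every component of the curvature of $\F_j^{**}$ has $s=0$, and so is orthogonal to both $f_1^*\omega_I$ and $f_2^*\omega_I$. The same then holds for the first Chern form of $\F_j^{**}$. Writing $c_1(\SheafHom(E,F))=f_1^*a+f_2^*b$, we conclude that $a$ and $b$ both have $\omega$-degree zero. This is true for every $\omega$, so $a=b=0$.

Over $U$ we have $\det\SheafHom(E,F)=(\det F)^r$. Hence $[\vartheta]^d=1$, by (\ref{eq-kummer}). This contradicts Lemma \ref{lem-modular}(\ref{item-char}).
\end{proof}

The results of Section \ref{sec-holonomy} now apply to the modular sheaf. Fix $\omega$ and $x$. The class $\bar c_1(E_x)$ has order $r$, so $G_x$ preserves no non-zero proper subspace of $W$, by Lemma \ref{lem-dictionary}(\ref{item-order}) with $k=1$. Lemma \ref{lem-two-groups} gives $G_x=G$; when $r=2$ the two groups in that lemma coincide. Hence $E_x$ is totally $\omega$-stable, by Lemma \ref{lem-dictionary}(\ref{item-irr}). Serre duality gives $\tau^*E\cong E^*$, so $(\tau^*E)_x$ is totally $\omega$-stable as well. Lemma \ref{lem-product}, applied to each $\Schur^\lambda E$, proves part (1).

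Finally, let $E$ be the deformed modular sheaf over the square of a manifold of $K3^{[n]}$-type. It is obtained from (\ref{eq-E}) by a sequence of twistor deformations. These preserve \cite[Assumption 1.3]{naturality}, by \cite[Proposition 3.2 and Lemma 7.6]{torelli}; see \cite[Section 1.2]{MMV}. So $E$ has type $W_0$. The class $\bar c_1(E_x)$ is topological, and so its order is still $2n-2$. Theorem \ref{thm-type}(\ref{item-total}) applies, with $Z$ empty.
\qed

\end{document}
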